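\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{CLT for generalized patterned random matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Maurya and Saha proved a central limit theorem for the linear eigenvalue statistics (LES) of $N\times N$ generalized patterned random matrices with independent subexponential inputs. It holds for monomials of even degree $p_n=o(\log N/\log\log N)$, under a lower bound on the variance. We give a short and elementary proof under the same hypotheses. Cumulants reduce the theorem to one estimate on the number of connected tuples of circuits. We obtain this estimate by counting the circuits twice, in opposite orders, and multiplying the two bounds.
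\end{abstract}

\section{Introduction}

In Toeplitz, Hankel and circulant matrices, a small number of variables is repeated according to a fixed rule. Bai \cite{Bai} asked how the spectra of such matrices behave when the variables are random. The limiting spectral distribution was found by Bryc, Dembo and Jiang \cite{BDJ} for Toeplitz and Hankel matrices, and by Hammond and Miller \cite{HM} for Toeplitz matrices. Bose and Sen \cite{BS} placed these results in a common framework based on link functions.

Fluctuations were first treated one pattern at a time. For Gaussian entries, Chatterjee \cite{Cha} proved a central limit theorem (CLT) for the linear eigenvalue statistics (LES) of Toeplitz matrices using second order Poincar\'e inequalities. His method was carried over to other patterns in \cite{AS} and to correlated Gaussian entries in \cite{Raj}. Liu, Sun and Wang \cite{LSW} handled Toeplitz and related matrices with general entries by computing moments. Kumar, Maurya and Saha \cite{KMS} then proved a single CLT for all patterns with boundedly many repetitions in each row. Theirs is the only earlier proof we know in this generality, and its central counting estimate is invoked again in their recent paper \cite{KMS2}.

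Here we give a much shorter proof of their theorem. We recall the model and the statistic in Sections \ref{ss:model} and \ref{ss:les}, and state the results in Section \ref{ss:main}. Section \ref{ss:overview} compares the argument with earlier ones.

\subsection{Generalized patterned random matrices}\label{ss:model}

\noindent\textbf{Setup:} Write $[N]=\{1,\dots,N\}$, where $N=N(n)\to\infty$. We are given real random variables $\{x_\ell:\ell\in\Z^d\}$ (the \emph{input sequence}), symmetric maps $L_n:[N]^2\to\Z^d$ (the \emph{link functions}), and symmetric sets $\Delta_n\subseteq[N]^2$. The associated \emph{generalized patterned random matrix} is
\begin{equation}\label{eq:A}
A_n=\big(x_{L_n(i,j)}\mathbf 1_{\Delta_n}(i,j)\big)_{i,j=1}^N .
\end{equation}
The only restriction on the pattern is the following one, which goes back to \cite{BS}.

\begin{assumption}\label{as:B}
There is a constant $B\ge1$ such that $\#\{j\in[N]:L_n(i,j)=\ell\}\le B$ for all $n$, all $i\in[N]$ and all $\ell\in\Z^d$.
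\end{assumption}

\subsection{Linear eigenvalue statistics}\label{ss:les}

The LES of a matrix for a test function $\phi$ is the sum of $\phi$ over its eigenvalues. For the matrix $A_n/\sqrt N$ and $\phi(x)=x^p$, we denote this statistic and its standardization by
\[
T_p=\Tr\Big(\frac{A_n}{\sqrt N}\Big)^p,\qquad
\eta_p=\frac{T_p-\E T_p}{\sqrt{\Var T_p}} .
\]
Put $\mu_r=\sup_\ell\E|x_\ell|^r$ for integers $r\ge1$. We use one of two conditions on the inputs.

\begin{assumption}\label{as:subexp}
The $x_\ell$ are independent and centered, and there is $\alpha>0$ with $\mu_r\le(\alpha r)^r$ for all $r$.
\end{assumption}

\begin{assumption}\label{as:mom}
The $x_\ell$ are independent and centered, and $\mu_r<\infty$ for all $r$.
\end{assumption}

\subsection{Main results: LES for even degree monomials}\label{ss:main}

The two statements below are Theorems 1 and 2 of \cite{KMS}. The first allows the degree to grow.

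\begin{theorem}\label{thm:main}
Let $A_n$ be as in \eqref{eq:A}, and let $p_n=o(\log N/\log\log N)$ be even positive integers. Suppose that
\begin{enumerate}[(i)]
\item the link functions satisfy Assumption \ref{as:B},
\item the inputs satisfy Assumption \ref{as:subexp},
\item $\Var T_{p_n}\ge c^{p_n}N$ for some $c>0$ and all $n$.
\end{enumerate}
Then $\eta_{p_n}$ converges in distribution to a standard Gaussian variable.
\end{theorem}

For a fixed degree, the moments of the inputs may grow at any rate.

\begin{theorem}\label{thm:fixed}
Let $p$ be a fixed even positive integer. Suppose that Assumptions \ref{as:B} and \ref{as:mom} hold, and that $\Var T_p\ge cN$ for some $c>0$ and all $n$. Then $\eta_p$ converges in distribution to a standard Gaussian variable.
\end{theorem}

\begin{remark}
In \cite{KMS} the growth condition on $p_n$ appears in the abstract and in the proof, but not in the displayed statement of Theorem 1. Some such condition is necessary. Take $A_n=x_0I$ with $x_0$ standard Gaussian, and $p=2N$. Projection on the $p$-th Hermite polynomial gives $\Var(x_0^p)\ge p!$. Hence $\Var T_p\ge(2/e)^pN^2$, and (i)--(iii) hold. Yet $\E|\eta_p|\le 2(p-1)!!/\sqrt{p!}\to0$.
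\end{remark}

The sufficient condition for (iii) and the moment formula for odd degrees in \cite{KMS} are separate results, and we do not reprove them.

\subsection{Technical overview}\label{ss:overview}

The difficulty of Theorem \ref{thm:main} lies in bounding the number of $k$-tuples of circuits that are connected through shared input variables. Choosing the circuits one after another gives a bound that depends on their order. The proof of \cite[Proposition 20]{KMS} constructs a good order. It uses five lemmas, which involve spanning trees with distinct edge labels, an induction on the distance from the center of a tree, a case analysis, and a special class of spanning forests.

We avoid this construction by using an order and its reverse together. In the product of the two bounds, the saving in the exponent of $N$ is a sum of $k$ terms, one for each circuit, and each term can be examined on its own. Every circuit saves at least $1$. For even $p$, a circuit placed between two of its neighbors saves at least $2$. That is all the theorem needs. Working with cumulants also removes the classification of pairs of circuits in \cite[Proposition 19]{KMS} and the assembly of Gaussian moments from those pairs.

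The other ingredients are known. Cumulants are a standard way to isolate connected configurations; see \cite{Jan}. Words and sentences are used as in \cite{AZ,BS,KMS}. Lemma \ref{lem:count}, proved below, is the usual count with a forced closing step; see \cite{BDJ,BS} and \cite[Lemma 27]{KMS}. Schenker and Schulz-Baldes \cite{SS} combine this count with cumulants, and for pair partitions they too exploit a circuit with two neighbors. They require each class of dependent entries to have size $N^{o(1)}$, which excludes Toeplitz matrices. Finally, the product of the two bounds in effect divides each factor $N$ between a first and a last occurrence, a device familiar from norm bounds by the trace method, for example in \cite{HKPX}. Our contribution is the use of two opposite orders in Section \ref{ss:prop}.

Section \ref{s:prelim} fixes notation. In Section \ref{s:les} we state the counting estimate, Proposition \ref{prop:count}, and deduce both theorems from it. The estimate is proved in Section \ref{s:count}. Section \ref{s:ext} records two by-products.

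\section{Preliminaries}\label{s:prelim}

\subsection{Words, sentences and circuits}

\begin{definition}
A \emph{sentence} $W=(w_1,\dots,w_k)$ is a list of $k$ words with $p$ letters each, considered up to renaming the letters. The letter at \emph{position} $(u,i)\in[k]\times[p]$ is written $w_u[i]$, and $|W|$ is the number of distinct letters. Two of the words are \emph{neighbors} if they share a letter. The sentence is \emph{connected} if the resulting graph on $[k]$ is connected. It is \emph{matched} if each of its letters occurs at least twice.
\end{definition}

A sentence is the same thing as a partition of $[k]\times[p]$, so there are at most $(pk)^{pk}$ sentences.

\begin{definition}
A \emph{circuit} is a map $\pi:\{0,1,\dots,p\}\to[N]$ with $\pi(p)=\pi(0)$. Given circuits $(\pi_1,\dots,\pi_k)$, the \emph{label} of position $(u,i)$ is $L_n(\pi_u(i-1),\pi_u(i))$. For a sentence $W$, let $\Pi^*(W)$ be the set of $k$-tuples of circuits for which positions with equal letters have equal labels.
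\end{definition}

Taking the labels themselves as letters, each tuple of circuits spells a sentence $W$, and the tuple belongs to $\Pi^*(W)$.

\subsection{Cumulants}

For random variables with all moments finite, the joint cumulant is
\begin{equation}\label{eq:cum}
\kappa(Y_1,\dots,Y_k)=\sum_{\rho}(-1)^{|\rho|-1}(|\rho|-1)!\prod_{S\in\rho}\E\prod_{u\in S}Y_u ,
\end{equation}
where $\rho$ runs over the partitions of $[k]$ and $|\rho|$ is the number of blocks. Write $\kappa_k(Y)=\kappa(Y,\dots,Y)$ and $C_k=\sum_\rho(|\rho|-1)!$. The following textbook facts are the only results we quote; see \cite[Section 6.1]{JLR}.
\begin{enumerate}
\item[(C1)] $\kappa$ is multilinear. It vanishes if its arguments can be divided into two nonempty families that are independent of each other. In particular, $\kappa_k(aY+b)=a^k\kappa_k(Y)$ for constants $a,b$ and $k\ge2$.
\item[(C2)] If $\E Y_n=0$, $\Var Y_n=1$ and $\kappa_k(Y_n)\to0$ for every fixed $k\ge3$, then $Y_n$ converges in distribution to a standard Gaussian variable. This is the method of moments, since moments are polynomials in cumulants.
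\end{enumerate}

\section{LES for independent entries}\label{s:les}

\subsection{General setup}\label{ss:setup}

For a circuit $\pi$, let $A_\pi=\prod_{i=1}^p(A_n)_{\pi(i-1),\pi(i)}$. Then $T_p=N^{-p/2}\sum_\pi A_\pi$, so
\begin{equation}\label{eq:expand}
\kappa_k(T_p)=N^{-pk/2}\sum_{\pi_1,\dots,\pi_k}\kappa(A_{\pi_1},\dots,A_{\pi_k}).
\end{equation}
Consider one summand, and let $W$ be the sentence spelled by $(\pi_1,\dots,\pi_k)$. Under Assumption \ref{as:subexp} or \ref{as:mom} we have the following.
\begin{enumerate}[(a)]
\item If $W$ is not connected, the summand is zero by (C1).
\item If $W$ is not matched, one of the $pk$ matrix entries involved is centered and independent of the others. The expectation containing it vanishes in every term of \eqref{eq:cum}, so the summand is zero.
\item H\"older's inequality gives $|\E\prod_{u\in S}A_{\pi_u}|\le\mu_{pk}^{|S|/k}$. So the summand has absolute value at most $C_k\mu_{pk}$.
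\end{enumerate}
It remains to count the tuples that survive (a) and (b).

\begin{proposition}\label{prop:count}
Suppose that Assumption \ref{as:B} holds, $p$ is even and $k\ge3$. Then every matched connected sentence $W$ satisfies
\begin{equation}\label{eq:count}
\#\Pi^*(W)\le B^{pk}N^{(pk+k-1)/2}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:fixed}}

\begin{proof}
Fix $k\ge3$. By \eqref{eq:expand}, (a)--(c) and Proposition \ref{prop:count}, summed over at most $(pk)^{pk}$ sentences,
\begin{equation}\label{eq:cumbound}
|\kappa_k(T_p)|\le C_k\,\mu_{pk}\,(Bpk)^{pk}\,N^{(k-1)/2}\qquad\text{for every even }p.
\end{equation}
By (C1), $\kappa_k(\eta_p)=\kappa_k(T_p)/(\Var T_p)^{k/2}$. In the setting of Theorem \ref{thm:fixed} this is $O(N^{-1/2})$. In the setting of Theorem \ref{thm:main},
\[
|\kappa_k(\eta_{p_n})|\le \frac{C_k}{\sqrt N}\Big(\frac{\alpha Bk^2p_n^2}{\sqrt c}\Big)^{p_nk}=N^{-1/2+o(1)},
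\]
because $p_n\ge2$ and, for large $n$, $p_n\log p_n\le p_n\log\log N=o(\log N)$. Both theorems now follow from (C2).
\end{proof}

\section{Proof of Proposition \ref{prop:count}}\label{s:count}

\subsection{Counting circuits in order}

We read a sentence from left to right, beginning with $w_1$. Three kinds of position will lower the exponent of $N$.

\begin{definition}
A position in the word $w_u$ is
\begin{itemize}
\item \emph{inner} if it is neither the first nor the last occurrence of its letter in $W$;
\item \emph{outgoing} if its letter occurs only once in $w_u$ and in no earlier word;
\item \emph{incoming} if its letter occurs only once in $w_u$ and in no later word.
\end{itemize}
Let $m_u$ be the number of inner positions in $w_u$. Let $s_u\in\{0,1\}$ indicate whether $w_u$ has an outgoing position, and $t_u\in\{0,1\}$ whether it has an incoming one. The \emph{gain} of $w_u$ is $g_u=m_u+s_u+t_u$.
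\end{definition}

\begin{example}
Let $W=(abca,\,bdde,\,cebb)$. In $w_1$, both $b$ and $c$ are outgoing. In $w_2$, $b$ is inner and $e$ is outgoing. In $w_3$, both $c$ and $e$ are incoming and the first $b$ is inner. Thus $(g_1,g_2,g_3)=(1,2,2)$.
\end{example}

\begin{lemma}\label{lem:count}
Under Assumption \ref{as:B}, every sentence satisfies
\[
\#\Pi^*(W)\le B^{pk}N^{k+|W|-\sum_us_u}.
\]
\end{lemma}

\begin{proof}
Rotating a word cyclically changes neither $|W|$ nor any $s_u$. It also preserves $\#\Pi^*(W)$, since the circuit can be rotated with it. So we may assume that each word with $s_u=1$ ends in an outgoing position.

Choose the values $\pi_u(i)$ in the dictionary order of $(u,i)$. Each of the $k$ starting values $\pi_u(0)$ has $N$ choices. If $i\ge1$ and the letter $w_u[i]$ has occurred before, then $\pi_u(i-1)$ and the label $L_n(\pi_u(i-1),\pi_u(i))$ are already known. Hence $\pi_u(i)$ has at most $B$ choices. At each of the $|W|$ first occurrences there are at most $N$ choices. But $\sum_us_u$ of these first occurrences end a word, and there the value $\pi_u(p)=\pi_u(0)$ is forced.
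\end{proof}

\subsection{Proof of the proposition}\label{ss:prop}

\begin{proof}[Proof of Proposition \ref{prop:count}]
A connected graph on $k\ge3$ vertices has a vertex with at least two neighbors. Permuting the words preserves $\#\Pi^*(W)$. So we may assume that $w_2$ shares a letter $a$ with $w_1$ and a letter $b$ with $w_3$, where possibly $a=b$.

\medskip
\noindent\textbf{Step I: Multiply the two counts.}
Apply Lemma \ref{lem:count} to $(w_1,\dots,w_k)$ and to $(w_k,\dots,w_1)$. Reversing the order of the words exchanges outgoing and incoming positions, so the second bound has $\sum_ut_u$ in place of $\sum_us_u$. Since $W$ is matched, each letter has exactly two occurrences that are not inner. Therefore $2|W|=pk-\sum_um_u$, and the product of the two bounds is
\[
\big(\#\Pi^*(W)\big)^2\le B^{2pk}N^{2k+2|W|-\sum_u(s_u+t_u)}=B^{2pk}N^{pk+2k-\sum_ug_u}.
\]
It suffices to prove that $\sum_ug_u\ge k+1$.

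\medskip
\noindent\textbf{Step II: Every word gains at least one.}
Call a letter \emph{self-paired} if it occurs exactly twice in $W$, both times in the same word. We claim that
\begin{equation}\label{eq:star}
\begin{gathered}
\text{each letter of $w_u$ that is not self-paired occupies}\\
\text{an inner, outgoing or incoming position of $w_u$.}
\end{gathered}
\end{equation}
Indeed, suppose that a letter of $w_u$ has no inner position in $w_u$. Then $w_u$ contains only its first occurrence, which is outgoing, or only its last, which is incoming, or exactly these two. In the third case all its occurrences lie in $w_u$, so it is self-paired. This proves \eqref{eq:star}.

By connectedness, every word shares a letter with another word. Such a letter is not self-paired, so $g_u\ge1$ for all $u$.

\medskip
\noindent\textbf{Step III: The word $w_2$ gains at least two.}
If $a\ne b$, then \eqref{eq:star} gives two distinct positions of $w_2$. The one holding $a$ is inner or incoming, because $a$ occurs in $w_1$. The one holding $b$ is inner or outgoing, because $b$ occurs in $w_3$. Hence $g_2\ge2$.

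If $a=b$, then every occurrence of $a$ in $w_2$ is inner, and we are done unless there is exactly one. In that case the other $p-1$ positions of $w_2$ cannot all hold self-paired letters, because $p-1$ is odd. So \eqref{eq:star} gives a position in addition to the inner one holding $a$, and again $g_2\ge2$.

Steps II and III give $\sum_ug_u\ge k+1$, as required.
\end{proof}

\section{Extensions}\label{s:ext}

The proofs of Theorems \ref{thm:main} and \ref{thm:fixed} are complete. The same argument has two further consequences.

\medskip
\noindent\textbf{(i) Words of odd length:}
Parity was used only at the end of Step III. Let $p$ be arbitrary and $k\ge3$, and suppose that \eqref{eq:count} fails for a matched connected sentence. Any word with at least two neighbors can play the role of $w_2$. By Step III, such a word consists of self-paired letters and a single occurrence of a letter that lies in at least three words. Fix one such letter $a$. Every word containing $a$ has at least two neighbors, so it consists of one $a$ and self-paired letters. By connectedness there are no other words. The only possible exceptions to \eqref{eq:count} are therefore the \emph{clique sentences} of \cite{KMS}, and we recover \cite[Proposition 20]{KMS} for all $p$.

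\medskip
\noindent\textbf{(ii) Dependent entries:}
We never used that $A_n$ is symmetric, or that entries with the same label are equal. Observations (a)--(c) of Section \ref{ss:setup} hold whenever the entries are real and centered, the families
\[
\{(A_n)_{ij}:L_n(i,j)=\ell\},\qquad \ell\in\Z^d,
\]
are independent, and $\mu_r=\sup_{n,i,j}\E|(A_n)_{ij}|^r$ is finite for all $r$. Thus \eqref{eq:cumbound} and both theorems remain true with arbitrary dependence inside each family, under the same conditions on $L_n$, $\mu_r$, the degree and the variance. Matrices with independent diagonals, studied for Gaussian entries in \cite{Raj}, are of this form.

\end{document}
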